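\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sone}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stwo}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{An exact $p$-adic formula for Zhao's curious harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate $p$-adically, to all orders, the sum of $1/(l_{1}\cdots l_{n})$
over the compositions of a multiple of an odd prime $p$ into $n$ parts
prime to $p$. Only single $p$-adic zeta values occur in the answer. We use
it to solve a problem of Wang on these sums modulo $p^{r+1}$ and to prove a
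reciprocity conjecture of Chen and Zhao.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. Given positive integers $n,N,m,r$, define
\begin{align*}
R_{n}(N) & :=\sum_{\substack{l_{1}+\cdots+l_{n}=N\\ l_{i}>0,\ p\nmid l_{i}}}
\frac{1}{l_{1}\cdots l_{n}}\in\Z_{p},\\
S_{n}^{(m)}(p^{r}) & :=\sum_{\substack{l_{1}+\cdots+l_{n}=mp^{r}\\ 0<l_{i}<p^{r},\ p\nmid l_{i}}}
\frac{1}{l_{1}\cdots l_{n}}\in\Z_{p}.
\end{align*}
In particular $S_{n}^{(1)}(p^{r})=R_{n}(p^{r})$. For $a\geq2$, let
$\beta_{a}:=-L_{p}(a,\omega^{1-a})$, where $L_{p}$ is the Kubota--Leopoldt
$p$-adic $L$-function and $\omega$ is the Teichm\"uller character. Then
$\beta_{a}=0$ for even $a$. For odd $a$ with $3\leq a<p$ and any $e\geq1$,
Kummer's congruences express $\beta_{a}$ by a Bernoulli number:
\begin{equation}
\beta_{a}\equiv\frac{B_{k}}{k}\pmod{p^{e}},\qquad k=p^{e-1}(p-1)+1-a.
\label{eq:kummer}
\end{equation}
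Thus $\beta_{a}\equiv-B_{p-a}/a\pmod p$. Define $g_{i,b}\in\Q_{p}$ by
\[
G(t,x):=\exp\Biggl(\sum_{\substack{a\geq3\\ a\ \mathrm{odd}}}\frac{\beta_{a}}{a}
\bigl((t+x)^{a}-t^{a}-x^{a}\bigr)\Biggr)=\sum_{i,b\geq0}g_{i,b}t^{i}x^{b},
\]
and for $w\geq n\geq2$ set
\[
\Phi_{n,w}(X):=\sum_{i=1}^{n-1}g_{i,w-i}\sum_{c=1}^{w-i}
\stwo{w-i}{c}\sone{c}{n-i}\binom{X-1}{c-1}.
\]
Brackets and braces denote the unsigned Stirling numbers of the first and
second kinds. Each $\Phi_{n,w}$ is a polynomial in
$X,\beta_{3},\beta_{5},\dots$ whose rational coefficients do not depend on
$p$. It is homogeneous of weight $w$ when $\beta_{a}$ is given weight $a$.
Our main result is the following.

\begin{thm}[Exact formula for $R_{n}$]\label{thm:main}
The polynomials $\Phi_{n,w}(X)$ are odd in $X$. For every odd prime $p$ and
all integers $n\geq2$ and $M\geq1$,
\begin{equation}
R_{n}(Mp)=n!\sum_{w=n}^{\infty}p^{w-n}\Phi_{n,w}(M)\label{eq:exact}
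\end{equation}
in $\Q_{p}$. If $e\geq1$ and $p\geq n+e+1$, then
\begin{equation}
R_{n}(Mp)\equiv n!\sum_{w=n}^{n+e-1}p^{w-n}\Phi_{n,w}(M)\pmod{Mp^{e}\Z_{p}}.
\label{eq:truncated}
\end{equation}
\end{thm}

Wang \cite{Wang} asked for a general congruence for $S_{n}^{(1)}(p^{r})$,
modulo $p^{r}$ when $n$ is odd and modulo $p^{r+1}$ when $n$ is even. The
case $r=1$ is a theorem of Zhou and Cai \cite{ZC}. For $r\geq2$ we obtain the
modulus $p^{r+1}$ in both parities. Define polynomials $E_{n}(u)$ and numbers
$I_{n}$ by
\[
\sum_{n\geq0}E_{n}(u)t^{n}:=\exp\Biggl(\sum_{\substack{a\geq3\\ a\ \mathrm{odd}}}
\frac{\beta_{a}t^{a}}{a}\bigl(1-u^{a}-(1-u)^{a}\bigr)\Biggr),
\]
\[
I_{n}:=(-1)^{n-1}\int_{0}^{1}\frac{E_{n}(u)}{u(1-u)}\,du\qquad(n\geq1).
\]
The integrand is a polynomial over $\Q_{p}$, and it is integrated term by
term.

\begin{thm}[Solution of Wang's problem]\label{thm:wang}
Let $n\geq2$, $r\geq2$ and $m\geq1$. If $p\geq n+3$, then
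\begin{equation}
S_{n}^{(1)}(p^{r})=R_{n}(p^{r})\equiv n!\,p^{r-1}(I_{n}+p\beta_{n+1})\pmod{p^{r+1}}.
\label{eq:wang}
\end{equation}
If $p=n+2$, this congruence holds modulo $p^{r}$. Moreover, for $p\geq n+2$,
\begin{align}
R_{n}(mp^{r}) & \equiv mR_{n}(p^{r})\pmod{mp^{3r-3}\Z_{p}},\label{eq:Rm}\\
S_{n}^{(m)}(p^{r}) & \equiv(-1)^{m-1}\binom{n-2}{m-1}R_{n}(p^{r})\pmod{p^{2r-1}}.
\label{eq:Sm}
\end{align}
\end{thm}

For example, if $p\geq11$ and $r\geq2$, then
\begin{align*}
R_{6}(p^{r}) & \equiv p^{r-1}(-60\beta_{3}^{2}+720p\beta_{7})\pmod{p^{r+1}},\\
R_{8}(p^{r}) & \equiv p^{r-1}(-5376\beta_{3}\beta_{5}+40320p\beta_{9})\pmod{p^{r+1}}.
\end{align*}

Chen and Zhao \cite[Conjecture 4.4]{CZ} predicted that the expression for
$S_{n}^{(m)}(p)$ modulo $p$ in terms of the products
$\beta_{a_{1}}\cdots\beta_{a_{l}}$ arises from the expression for $R_{n}(mp)$
by changing the sign of every $a_{i}$ in the coefficients. To state this one
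needs the coefficients at negative arguments. For a nonzero integer $a$, let
\[
\phi_{a}(y):=\frac{(1-y)^{-a}-1}{a}-\frac{y^{|a|}(1-y)^{-(a+|a|)/2}}{|a|},
\]
and let $C_{m}(a_{1},\dots,a_{l})$ be the coefficient of $y^{m}$ in
$\phi_{a_{1}}(y)\cdots\phi_{a_{l}}(y)/l!$. The Taylor coefficients of the
first summand of $\phi_{a}$ are polynomials in $a$. Hence $C_{m}$ is given by
a single polynomial on the tuples with $\min_{i}|a_{i}|>m-l+1$, whatever the
signs of their entries. The second summand accounts for the exceptional
terms, such as $\binom{3}{a}$, that appear in the tables of \cite{CZ} for both
sums.

\begin{thm}[Reciprocity conjecture of Chen and Zhao]\label{thm:reciprocity}
Let $n\geq2$, $m\geq1$ and $p\geq n+2$. Then
\begin{align*}
R_{n}(mp) & \equiv n!\sum C_{m}(a_{1},\dots,a_{l})\,\beta_{a_{1}}\cdots\beta_{a_{l}}\pmod p,\\
S_{n}^{(m)}(p) & \equiv n!\sum C_{m}(-a_{1},\dots,-a_{l})\,\beta_{a_{1}}\cdots\beta_{a_{l}}\pmod p,
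\end{align*}
where both sums run over all $l\geq1$ and all ordered tuples of odd integers
$a_{i}\geq3$ with $a_{1}+\cdots+a_{l}=n$.
\end{thm}

The study of these sums began with Zhao's congruence
$R_{3}(p)\equiv-2B_{p-3}\pmod p$ \cite{Zhao}. Prime powers were treated for
small $n$ in \cite{WC,Wang,MTWZ} and in the papers cited there. Chen and Zhao
\cite{CZ} proved that, for sufficiently large $p$, both $R_{n}(mp^{r})$ and
$S_{n}^{(m)}(p^{r})$ are congruent modulo $p^{r}$ to $p^{r-1}$ times a
polynomial in Bernoulli numbers. The term $w=n$ of (\ref{eq:exact}) is
therefore a closed form of their result, and the first congruence of Theorem
\ref{thm:reciprocity} is a rearrangement of \cite[Theorem 3.3]{CZ}. The
congruences (\ref{eq:Rm}) and (\ref{eq:Sm}) were known modulo $p^{r}$
\cite[Lemmas 2.2 and 2.3]{CZ}. For fixed $n$ and $r$ and large $p$, Rosen
\cite[Section 4.3]{Rosen} gave an algorithm that expresses $R_{n}(p^{r})$,
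modulo any fixed power of $p$, by multiple harmonic sums. Theorem
\ref{thm:main} gives every order explicitly and uniformly in $m$ and $r$, and
it shows that single zeta values suffice at every order. We do not treat
$p=2$, and for $S_{n}^{(m)}(p^{r})$ with $m\geq2$ our results stop at the
modulus $p^{2r-1}$.

The three theorems are proved in Section \ref{sec:proof}. Section
\ref{sec:conj} contains a conjecture on the exact power of $p$ dividing
$R_{n}(p^{r})$.

\section{Proof of the main theorem}\label{sec:proof}

We write $v$ for the $p$-adic valuation, $(s)_{j}$ for
$s(s+1)\cdots(s+j-1)$, and $[y^{M}]F$ for the coefficient of $y^{M}$ in $F$.
The homogeneous part of $G$ of degree $w$ is denoted by $G_{w}$. We often use
Legendre's bound $v(k!)\leq(k-1)/(p-1)$ for $k\geq1$.

We need two known facts about $p$-adic $L$-values. First, by
\cite[Theorems 5.11 and 5.12]{WaBook},
\begin{equation}
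p(a-1)\beta_{a}\in\Z_{p}\quad(a\geq2),\qquad\beta_{a}\in\Z_{p}\quad(2\leq a<p).
\label{eq:integrality}
\end{equation}
The same two theorems give (\ref{eq:kummer}). Second, Washington
\cite[Theorem 1]{Wa} proved that for $i,j\geq1$,
\begin{equation}
\sum_{\substack{0<l<jp\\ p\nmid l}}\frac{1}{l^{i}}
=\sum_{b\geq1}\binom{-i}{b}\beta_{i+b}(jp)^{b}.\label{eq:washington}
\end{equation}

\subsection{A generating function}

For $k\geq1$ and $j\geq0$, set
\[
\ell_{k}(x):=\sum_{\substack{l\geq1\\ p\nmid l}}\frac{x^{l}}{l^{k}},\qquad
P_{j}(t):=\prod_{\substack{0<l<jp\\ p\nmid l}}\Bigl(1+\frac{t}{l}\Bigr).
\]

\begin{lem}\label{lem:generating}
For $M\geq1$, the following identity holds in $\Q[s]$:
\[
\sum_{n\geq1}R_{n}(Mp)\frac{(ps)^{n}}{n!}
=[y^{M}]\,(1-y)^{s}\sum_{j\geq0}\frac{(s)_{j}}{j!}P_{j}(ps)y^{j}.
\]
\end{lem}

\begin{proof}
We have $R_{n}(N)=[x^{N}]\ell_{1}(x)^{n}$ and
$\ell_{1}(x)=-\log(1-x)+p^{-1}\log(1-x^{p})$. So the left-hand side is the
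coefficient of $x^{Mp}$ in
\[
\exp(ps\,\ell_{1}(x))=(1-x^{p})^{s}(1-x)^{-ps}.
\]
Only the powers $x^{jp}$ in the second factor contribute. For $j\geq1$, the
coefficient of $x^{jp}$ in that factor is
\[
\frac{(ps)_{jp}}{(jp)!}=\frac{s}{j}\prod_{0<l<jp}\Bigl(1+\frac{ps}{l}\Bigr)
=\frac{s}{j}\prod_{0<k<j}\Bigl(1+\frac{s}{k}\Bigr)\cdot P_{j}(ps)
=\frac{(s)_{j}}{j!}P_{j}(ps).
\]
For $j=0$ the first and last expressions both equal $1$.
\end{proof}

\subsection{Evaluation of $P_{j}(t)$}

\begin{lem}\label{lem:size}
For $w\geq1$, every coefficient of $G_{w}$ has valuation at least
$-(w-1)/(p-1)$.
\end{lem}

\begin{proof}
For odd $a\geq3$, let $\Lambda_{a}:=\beta_{a}((t+x)^{a}-t^{a}-x^{a})/a$. We
first deduce from (\ref{eq:integrality}) that its coefficients have valuation
at least $-(a-1)/(p-1)$. If $a<p$, they are integral. If $a=p$, the polynomial
$((t+x)^{p}-t^{p}-x^{p})/p$ has integer coefficients and $v(\beta_{p})\geq-1$.
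If $a>p$, then $p<a-1<a$ because $a$ is odd. Hence $p(a-1)a$ divides $a!$, and
\[
v(\beta_{a}/a)\geq-v(a!)\geq-\frac{a-1}{p-1}.
\]

Now $G_{w}$ is a sum of terms $\Lambda_{a_{1}}\cdots\Lambda_{a_{k}}/k!$ with
$k\geq1$ and $a_{1}+\cdots+a_{k}=w$. The coefficients of such a term have
valuation at least
\[
-\frac{w-k}{p-1}-\frac{k-1}{p-1}=-\frac{w-1}{p-1}.\qedhere
\]
\end{proof}

The estimates in this proof show that the coefficient of each power of $t$,
both in $G(t,x)$ and in its logarithm, is a power series in $x$ converging on
$p\Z_{p}$. We may therefore substitute $x=jp$, and this substitution commutes
with the exponential.

\begin{lem}\label{lem:beta}
For every integer $j\geq0$, we have $P_{j}(t)=G(t,jp)$ in $\Q_{p}[[t]]$.
\end{lem}

\begin{proof}
Both sides equal $1$ for $j=0$. For $j\geq1$, formula (\ref{eq:washington})
gives
\begin{align*}
\log P_{j}(t) & =\sum_{i,b\geq1}\frac{(-1)^{i-1}}{i}\binom{-i}{b}\beta_{i+b}\,t^{i}(jp)^{b}\\
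 & =\sum_{i,b\geq1}(-1)^{i+b-1}\frac{\beta_{i+b}}{i+b}\binom{i+b}{b}t^{i}(jp)^{b}.
\end{align*}
The terms with $i+b$ even vanish, and the remaining ones add up to
$\log G(t,jp)$.
\end{proof}

\begin{rem}
Lemma \ref{lem:beta} is the classical expansion of the $p$-adic beta quotient
$\Gamma_{p}(t+x)/(\Gamma_{p}(t)\Gamma_{p}(x))$, where $\Gamma_{p}$ is Morita's
gamma function. The extraction of the powers of $x^{p}$ in Lemma
\ref{lem:generating} is Dwork's operator, whose connection with $\Gamma_{p}$
is also classical; see \cite{Bo}.
\end{rem}

\subsection{A reflection symmetry}

Let $z:=y/(1-y)$. To a polynomial $F(z)=\sum_{c\geq1}f_{c}z^{c}$ without
constant term we attach
\[
\widetilde{F}(X):=\sum_{c\geq1}f_{c}\binom{X-1}{c-1}.
\]
Since $z^{c}=\sum_{M\geq1}\binom{M-1}{c-1}y^{M}$ and
$\binom{-1}{c-1}=(-1)^{c-1}$, we have
\begin{equation}
F(z)=\sum_{M\geq1}\widetilde{F}(M)y^{M},\qquad\widetilde{F}(0)=-F(-1).
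\label{eq:tilde}
\end{equation}

\begin{lem}\label{lem:odd}
Suppose that $F(0)=0$ and $F(-1-z)=F(z)$. Then $\widetilde{F}$ is odd, and
\[
\widetilde{F}'(0)=-\int_{0}^{1}\frac{F(-u)}{u(1-u)}\,du.
\]
\end{lem}

\begin{proof}
From $-1-z=-1/(1-y)$ we get, for $c\geq1$,
\[
(-1-z)^{c}=(-1)^{c}\sum_{M\geq0}\binom{M+c-1}{c-1}y^{M}
=-\sum_{M\geq0}\binom{-M-1}{c-1}y^{M}.
\]
Thus $F(-1-z)=-\sum_{M\geq0}\widetilde{F}(-M)y^{M}$. Comparison with
(\ref{eq:tilde}) shows that $\widetilde{F}(-M)=-\widetilde{F}(M)$ for all
$M\geq1$, so the polynomial $\widetilde{F}$ is odd.

The derivative of $\binom{X-1}{c-1}=(-1)^{c-1}\prod_{0<k<c}(1-X/k)$ at $X=0$
is
\[
(-1)^{c}\sum_{0<k<c}\frac{1}{k}=(-1)^{c}\int_{0}^{1}\frac{u-u^{c}}{u(1-u)}\,du.
\]
Multiplying by $f_{c}$ and summing over $c$, we obtain
\[
\widetilde{F}'(0)=\int_{0}^{1}\frac{uF(-1)-F(-u)}{u(1-u)}\,du.
\]
This is the stated formula, because $F(-1)=F(0)=0$.
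\end{proof}

Consider the operator
\[
D:=(1-y)^{s}\circ y\frac{d}{dy}\circ(1-y)^{-s}=z(1+z)\frac{d}{dz}+sz.
\]
We have $(y\,d/dy)^{b}=\sum_{c}\stwo{b}{c}y^{c}(d/dy)^{c}$ and
$y^{c}(d/dy)^{c}(1-y)^{-s}=(s)_{c}z^{c}(1-y)^{-s}$. Therefore
\begin{equation}
(1-y)^{s}\sum_{j\geq0}\frac{(s)_{j}}{j!}j^{b}y^{j}=D^{b}1
=\sum_{c=0}^{b}\stwo{b}{c}(s)_{c}z^{c}.\label{eq:moments}
\end{equation}
For $w\geq1$, define polynomials $F_{n,w}(z)$ by
\begin{equation}
\sum_{n=0}^{w}F_{n,w}(z)s^{n}:=G_{w}(s,D)1=\sum_{i+b=w}g_{i,b}s^{i}D^{b}1.
\label{eq:defF}
\end{equation}
Only terms with $i,b\geq1$ occur, since $G(t,0)=G(0,x)=1$. Hence
$F_{n,w}(0)=0$. Expanding $(s)_{c}=\sum_{k}\sone{c}{k}s^{k}$ in
(\ref{eq:moments}), we find
\begin{equation}
\Phi_{n,w}=\widetilde{F}_{n,w}\qquad(w\geq n\geq2).\label{eq:PhiF}
\end{equation}

\begin{lem}\label{lem:Phi}
Let $w\geq n\geq2$. The polynomial $\Phi_{n,w}$ is odd, and
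\[
F_{n,n}(z)=G_{n}(1,z),\qquad\Phi_{n,n}'(0)=I_{n},\qquad
\Phi_{n,n+1}'(0)=\beta_{n+1}.
\]
\end{lem}

\begin{proof}
For odd $a$ we have
\[
(t+x)^{a}-t^{a}-x^{a}=-\bigl(t^{a}+x^{a}+(-t-x)^{a}\bigr).
\]
So $G_{w}(t,x)$ is a symmetric function of the three quantities $t$, $x$ and
$-t-x$. The substitution $z\mapsto-1-z$ fixes the constant $1$ and conjugates
$D$ into $-s-D$. As $G_{w}(s,-s-D)=G_{w}(s,D)$, it follows from
(\ref{eq:defF}) that $F_{n,w}(-1-z)=F_{n,w}(z)$. By (\ref{eq:PhiF}) and Lemma
\ref{lem:odd}, $\Phi_{n,w}$ is odd.

By (\ref{eq:moments}), for $b\geq1$,
\[
D^{b}1=s^{b}z^{b}+s^{b-1}\binom{b}{2}z^{b-1}(1+z)+(\text{lower powers of }s).
\]
Writing $\gamma(z):=G_{n+1}(1,z)$, we obtain
\[
F_{n,n}(z)=G_{n}(1,z),\qquad F_{n,n+1}(z)=\tfrac{1}{2}z(1+z)\gamma''(z).
\]
Symmetry and homogeneity give
\[
G_{n}(1,-u)=G_{n}(-u,u-1)=(-1)^{n}G_{n}(u,1-u)=(-1)^{n}E_{n}(u),
\]
so Lemma \ref{lem:odd} yields $\Phi_{n,n}'(0)=I_{n}$. The same lemma and the
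relation $\gamma(-1-z)=\gamma(z)$ yield
\[
\Phi_{n,n+1}'(0)=\frac{1}{2}\int_{0}^{1}\gamma''(-u)\,du
=\frac{\gamma'(0)-\gamma'(-1)}{2}=\gamma'(0)=g_{n,1}.
\]
Finally, $\log G$ is divisible by $x$. Hence $g_{n,1}$ is the coefficient of
$t^{n}x$ in $\log G$, which is $\beta_{n+1}$.
\end{proof}

\subsection{Sums with bounded parts}

The next lemma raises the modulus of \cite[Lemma 2.4]{CZ} from $p^{r}$ to
$p^{2r-1}$.

\begin{lem}\label{lem:bounded}
For $2\leq n\leq p$ and $r\geq1$,
\[
\sum_{m\geq1}S_{n}^{(m)}(p^{r})Y^{m}\equiv(1-Y)^{n}\sum_{m\geq1}R_{n}(mp^{r})Y^{m}
\pmod{p^{2r-1}}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}
[x^{Mp}]\,\ell_{1}(x)^{n-1}\ell_{2}(x)\in M\Z_{p}\qquad(M\geq1).\label{eq:aux}
\end{equation}
Let $y=x^{p}$, and set
\[
A_{i}:=\sum_{j\geq0}j^{i}y^{j}=\Bigl(z(1+z)\frac{d}{dz}\Bigr)^{i}(1+z).
\]
This is an element of $(1+z)\Z[z]$ of degree $i+1$. The binomial expansion of
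$(l+jp)^{-k}$ gives
\[
\ell_{k}(x)=\sum_{l=1}^{p-1}\sum_{i\geq0}\binom{-k}{i}l^{-k-i}p^{i}x^{l}A_{i}.
\]
If a sum of $n$ integers from $\{1,\dots,p-1\}$ equals $hp$, then
$1\leq h\leq n-1$. Therefore the part of $\ell_{1}^{n-1}\ell_{2}$ with
exponents divisible by $p$ is a $p$-adically convergent $\Z_{p}$-linear
combination of terms $p^{J}F$, where
\[
F=y^{h}A_{i_{1}}\cdots A_{i_{n}},\qquad J=i_{1}+\cdots+i_{n},\qquad1\leq h\leq n-1.
\]
Since $y=z/(1+z)$, each such $F$ lies in $z(1+z)\Z[z]$ and has degree $n+J$.
By (\ref{eq:tilde}), we have $(n+J-1)!\,\widetilde{F}(X)\in X\Z[X]$.
Moreover $v((n+J-1)!)\leq J$. This is clear for $J=0$, and for $J\geq1$ the
valuation is at most $(p+J-2)/(p-1)\leq J$. Thus
$p^{J}\widetilde{F}(M)\in M\Z_{p}$, which proves (\ref{eq:aux}).

Now let $q:=p^{r}$. Since $(l+q)^{-1}\equiv l^{-1}-ql^{-2}\pmod{q^{2}}$ for
$p\nmid l$,
\[
\sum_{\substack{0<l<q\\ p\nmid l}}\frac{x^{l}}{l}
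\equiv(1-x^{q})\ell_{1}(x)+qx^{q}\ell_{2}(x)\pmod{q^{2}}.
\]
Modulo $q^{2}$, the $n$th power of the left-hand side is therefore
\[
(1-x^{q})^{n}\ell_{1}(x)^{n}+nqx^{q}(1-x^{q})^{n-1}\ell_{1}(x)^{n-1}\ell_{2}(x).
\]
Keep only the powers of $Y=x^{q}$. By (\ref{eq:aux}), the contribution of the
second summand is divisible by $qp^{r-1}=p^{2r-1}$, and the lemma follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Oddness was shown in Lemma \ref{lem:Phi}. By Lemmas \ref{lem:size} and
\ref{lem:beta},
\[
P_{j}(ps)=\sum_{w\geq0}p^{w}G_{w}(s,j),
\]
where the series converges coefficientwise in $s$. Insert this into Lemma
\ref{lem:generating}. Only the finitely many indices $j\leq M$ contribute, so
we may interchange the sums over $j$ and $w$. The term $w=0$ gives
$[y^{M}]1=0$. By (\ref{eq:moments}) and (\ref{eq:defF}), we get
\[
\sum_{n\geq1}R_{n}(Mp)\frac{(ps)^{n}}{n!}
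=\sum_{w\geq1}p^{w}\sum_{n=0}^{w}s^{n}\,[y^{M}]F_{n,w}(z).
\]
Comparing the coefficients of $s^{n}$ and using (\ref{eq:tilde}) and
(\ref{eq:PhiF}), we obtain (\ref{eq:exact}).

Suppose now that $e\geq1$ and $p\geq n+e+1$, so that $p\geq5$. In the
definition of $\Phi_{n,w}$ we have $c-1\leq w-2$. By Lemma \ref{lem:size}, the
coefficients of $p^{w}\Phi_{n,w}(X)\in\Q_{p}[X]$ thus have valuation at least
\[
\kappa(w):=w-\Bigl\lfloor\frac{w-1}{p-1}\Bigr\rfloor-v((w-2)!).
\]
We have $\kappa(w)=w$ for $2\leq w<p$, and $\kappa(w)=w-1$ for
$w\in\{p,p+1\}$. For $w\geq p+2$,
\[
\kappa(w)\geq w-\frac{2w-4}{p-1}\geq p+2-\frac{2p}{p-1}>p-1.
\]
Hence $\kappa(w)\geq\min(w,p-1)$ for all $w\geq2$, and $\kappa(w)\to\infty$.
Since $p-1\geq n+e$, it follows that
\[
\rho_{n}(X):=\sum_{w\geq n}p^{w-n}\Phi_{n,w}(X)
\]
is an odd power series whose coefficients lie in $\Z_{p}$ and tend to zero,
and that
\begin{equation}
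\rho_{n}(X)\equiv\sum_{w=n}^{n+e-1}p^{w-n}\Phi_{n,w}(X)\pmod{p^{e}X\Z_{p}[[X]]}.
\label{eq:rho}
\end{equation}
By (\ref{eq:exact}) we have $R_{n}(Mp)=n!\,\rho_{n}(M)$, so (\ref{eq:rho})
implies (\ref{eq:truncated}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wang}]
Let $p\geq n+2$. The series $\rho_{n}$ is odd with coefficients in $\Z_{p}$,
so
\begin{equation}
R_{n}(Mp)\equiv n!\,\rho_{n}'(0)M\pmod{M^{3}\Z_{p}}.\label{eq:linear}
\end{equation}
Comparing the cases $M=mp^{r-1}$ and $M=p^{r-1}$ gives (\ref{eq:Rm}).

If $p\geq n+3$, then (\ref{eq:rho}) with $e=2$ and Lemma \ref{lem:Phi} give
\[
\rho_{n}'(0)\equiv I_{n}+p\beta_{n+1}\pmod{p^{2}}.
\]
Take $M=p^{r-1}$ in (\ref{eq:linear}). As $3r-3\geq r+1$, we obtain
(\ref{eq:wang}). If $p=n+2$, then $\beta_{n+1}=0$, and the same argument with
$e=1$ gives the congruence modulo $p^{r}$.

Finally, $3r-3\geq2r-1$. So (\ref{eq:Rm}) and Lemma \ref{lem:bounded} give
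\[
\sum_{m\geq1}S_{n}^{(m)}(p^{r})Y^{m}
\equiv(1-Y)^{n}\cdot\frac{Y}{(1-Y)^{2}}\,R_{n}(p^{r})\pmod{p^{2r-1}},
\]
which is (\ref{eq:Sm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
By (\ref{eq:truncated}) with $e=1$, together with (\ref{eq:tilde}),
(\ref{eq:PhiF}) and Lemma \ref{lem:Phi},
\[
\sum_{m\geq1}R_{n}(mp)y^{m}\equiv n!\,G_{n}(1,z)\pmod p.
\]
For $a>0$ we have $\phi_{a}(y)=((1+z)^{a}-1-z^{a})/a$. The definition of $G$
then shows that
\[
G_{n}(1,z)=\sum\frac{\beta_{a_{1}}\cdots\beta_{a_{l}}}{l!}\,
\phi_{a_{1}}(y)\cdots\phi_{a_{l}}(y),
\]
where the sum runs over the tuples in the theorem. This proves the first
congruence.

By Lemma \ref{lem:bounded} with $r=1$, the generating function of
$S_{n}^{(m)}(p)$ modulo $p$ is obtained on multiplying by
$(1-y)^{n}=\prod_{i}(1-y)^{a_{i}}$. The second congruence follows, because for
$a>0$,
\[
(1-y)^{a}\phi_{a}(y)=\frac{1-(1-y)^{a}-y^{a}}{a}=\phi_{-a}(y).\qedhere
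\]
\end{proof}

\section{A further conjecture}\label{sec:conj}

For odd $a\geq3$, the polynomial $1-u^{a}-(1-u)^{a}$ is positive on $(0,1)$.
Hence every monomial of weight $n$ in $\beta_{3},\beta_{5},\dots$ occurs in
$(-1)^{n-1}I_{n}$ with a positive coefficient. Such monomials exist for $n=3$
and for all $n\geq5$. By Theorem \ref{thm:wang}, when $p\geq n+2$ and
$r\geq2$, we have $v(R_{n}(p^{r}))=r-1$ if and only if $I_{n}$ is a $p$-adic
unit. This leads us to expect the following.

\begin{conjecture}\label{conj:sharp}
Let $n=3$ or $n\geq5$. There are infinitely many primes $p$ such that
$v(R_{n}(p^{r}))=r-1$ for every $r\geq2$.
\end{conjecture}

\begin{rem}
We have $I_{3}=\beta_{3}$ and $I_{6}=-\beta_{3}^{2}/12$. Bachmann \cite{Ba}
proved that $B_{p-3}\not\equiv0\pmod p$ for infinitely many primes $p$, so
Conjecture \ref{conj:sharp} holds for $n=3$ and $n=6$.
\end{rem}

\end{document}
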